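# Topologically unipotent elements in small characteristic

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $K$ be a nonarchimedean local field with ring of integers $\mathcal O$, maximal ideal $\mathfrak p$ and residue field $\mathbf F_q$ of characteristic $p$. Let $G$ be a split, semisimple, simply connected group of rank $l$ with Lie algebra $\mathfrak g$. Let $d_1,\dots,d_l$ be the degrees of its Weyl group $W$, and let $\chi:G\to\mathbf A^l$ be given by the fundamental characters. No condition is imposed on $p$ or on the characteristic of $K$.

In [L] Lusztig groups the unipotent classes in characteristic $p$ into pieces. For classical groups he shows that the number of points of a piece is a polynomial in $q$ which does not depend on $p$. The appendix by Lusztig and Xue finds the same polynomial in the Lie algebra. Clarke and Premet [CP] obtained these counts for all groups by means of Hesselink strata; see also [PT]. Here we show that the same uniformity holds over $K$ at every depth, in spite of wild ramification.

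For $r>0$ let $G_r\subset G(K)$ be the union of the Moy–Prasad subgroups $G_{x,r}$, where $x$ runs over the building. Our main result (Theorem 2.2) is that $G_r$ is the full inverse image under $\chi$ of a compact open set $S_r\subset\mathcal O^l$, and that
$$\operatorname{vol}(S_r)=q^{-\lceil d_1r\rceil-\cdots-\lceil d_lr\rceil}.\tag{a}$$
We also attach to each point of $S_r$ an essentially unique normal form.

One consequence can be stated without buildings. If $\Gamma(m)\subset G(\mathbf Z)$ is the principal congruence subgroup of level $m$, then $\chi(\Gamma(m))\subset\mathbf Z^l$ is a finite union of residue classes of density exactly $m^{-(d_1+\cdots+d_l)}$. For $E_8$ the density is $m^{-128}$, for every $m$.

Our second result (Theorem 3.2) partitions $G_r\cap G(\mathcal O)$ into finitely many pieces. Their volumes are polynomials in $q^{-1}$, independent of $K$ and the same for $G$, $\mathfrak g$ and $\mathfrak g^*$. The pieces of [L], [CP] correspond to $r$ close to $0$.

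When $p\nmid|W|$, depth is measured by eigenvalues and (a) comes from the homogeneous invariants of degrees $d_i$. In that range much finer strata are studied in [GKM]. At a torsion prime this explanation fails. For $G_2$ in characteristic $2$ the eigenvalues lead to the numbers $3,4$ in place of the degrees $2,6$ (see 2.10), and yet (a) remains true. Our results concern depth only. We do not obtain a wild analogue of the finer strata of [GKM].

Several ingredients have precedents.

- The count in 2.5 is modelled on the fact that nonminimal Weierstrass equations have density $q^{-4-6}$ even for $p=2,3$; see [CS].
- Multiples of $\rho^\vee$ play a similar role in [RY] and, for opers, in [CK].
- That the existence of semistable vectors in Moy–Prasad quotients is independent of $p$ is due to Fintzen [F].
- The basic properties of $G_r$ in Section 1 are essentially in [AD].
- Euler characteristics of convex sets in buildings are a standard tool; see for example [BKV].

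Section 1 collects what we need about the building. Section 2 treats conjugacy classes and Section 3 treats elements.

*Notation.* The valuation of $K$ is $v$, with $v(K^*)=\mathbf Z$; it is extended to $\bar K$. Haar measure on $K^n$ gives $\mathcal O^n$ volume $1$.

**Contents**

1. The sets $C_r(g)$.
2. The sets $S_r$.
3. The pieces of positive depth.

## 1. The sets $C_r(g)$

**1.1.** We regard $G$ as a pinned group scheme over $\mathbf Z$, with maximal torus $T$, roots $\Phi$, simple roots $\alpha_1,\dots,\alpha_l$ and root homomorphisms $e_\alpha$. Let $U,U^-$ be the unipotent subgroups given by the positive and the negative roots. Let $\rho^\vee$ be the sum of the fundamental coweights, so that $\alpha(\rho^\vee)=\operatorname{ht}\alpha$.

Let $A=X_*(T)\otimes\mathbf R$, with a $W$-invariant inner product $(,)$, origin $o$ and closed dominant chamber $A^+$.

The map $\chi=(\chi_1,\dots,\chi_l)$ is given by the characters of the fundamental Weyl modules. We have $\mathbf Z[T]^W=\mathbf Z[\chi_1,\dots,\chi_l]$. Two elements of $G(\bar K)$ have the same image under $\chi$ exactly when their semisimple parts are conjugate.

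**1.2.** Let $\mathcal B\supset A$ be the building of $G(K)$. It is a complete, locally finite CAT(0) complex. The stabilizer $G_x$ of a point is compact and open, and $G_o=G(\mathcal O)$. We use the following facts from [BT].

(a) Any two points of $\mathcal B$ lie in a $G(K)$-translate of $A$. Every $G(\mathcal O)$-orbit meets $A^+$ exactly once.

(b) For any system of positive roots, the stabilizer of $x\in A$ in the corresponding unipotent group is the product, in any order, of its subgroups $\{e_\alpha(s);\ v(s)+\alpha(x)\ge0\}$.

(c) The $U(K)$-orbit of $x\in\mathcal B$ meets $A$ in a single point $\beta(x)$. The map $\beta$ is injective on each closed facet. The function $x\mapsto(\rho^\vee,\beta(x))$ is concave on geodesics, being a negative multiple of a Busemann function.

(d) If $L/K$ is finite and unramified, then $\mathcal B$ is the set of Galois fixed points in the building of $G(L)$.

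**1.3.** Let $r>0$ and $x\in A$. Let $T_r=\prod_i\alpha_i^\vee(1+\mathfrak p^{\lceil r\rceil})$. The Moy–Prasad subgroup $G_{x,r}$ consists of the products
$$\prod_{\alpha<0}e_\alpha(s_\alpha)\cdot t\cdot\prod_{\alpha>0}e_\alpha(s_\alpha),\qquad t\in T_r,\quad v(s_\alpha)+\alpha(x)\ge r.\tag{a}$$
Any positive system, and any order within each of the two products, may be used. Once these are chosen, the coordinates $s_\alpha,t$ are unique.

Similarly, for $r\ge0$, the lattices $\mathfrak g_{x,r}$ and $\mathfrak g^*_{x,r}$ consist of the vectors whose component of weight $\alpha\in\Phi\cup\{0\}$ has valuation $\ge r-\alpha(x)$. All these definitions extend $G(K)$-equivariantly to $x\in\mathcal B$; see [MP].

Let $X$ be one of $G(K),\mathfrak g(K),\mathfrak g^*(K)$. We write $X_x$ for $G_x$ in the first case and for $X_{x,0}$ in the other two. For $g\in X$ and $r>0$ we set
$$C_r(g)=\{x\in\mathcal B;\ g\in X_{x,r}\}.$$
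Thus $G_r=\{g\in G(K);\ C_r(g)\ne\emptyset\}$.

The hyperplanes $\alpha(x)\in\mathbf Z$ and $\alpha(x)\in r+\mathbf Z$ cut $A$ into relatively open polytopes. This decomposition refines the decomposition into facets and is stable under the affine Weyl group. Hence it extends to a $G(K)$-stable, locally finite decomposition of $\mathcal B$, whose members we call *cells*. The group $X_{x,r}$ depends only on the cell containing $x$.

**1.4.** Statements (a)–(e) below are proved in 1.5.

(a) *$C_r(g)$ is closed and convex, and it is a union of cells.*

(b) *There is a constant $c$, depending only on $\Phi$ and $(,)$, with the following property. If $g\in X_z$ and $C_r(g)\neq\emptyset$, then $C_r(g)$ contains a point at distance $\le cr$ from $z$.*

(c) *If $g\in G_r$, $t\in T(\bar K)$ and $\chi(t)=\chi(g)$, then $v(\lambda(t)-1)\ge r$ for every character $\lambda$ of $T$.*

(d) *$G_r$ is open and closed in $G(K)$.*

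(e) *If $g,g'\in G(K)$ are regular semisimple, $\chi(g)=\chi(g')$ and $g\in G_r$, then $g'\in G_r$.*

**1.5.** If $C_r(g)$ meets $A$, then $C_r(g)\cap A$ is the polyhedron defined by the inequalities $v(s_\alpha)+\alpha(x)\ge r$, where $s_\alpha$ are the coordinates of $g$. Together with 1.2(a) and local finiteness, this gives 1.4(a).

For 1.4(b) we may assume that $z$ and some $x\in C_r(g)$ lie in $A$. We claim that, in suitable coordinates,
$$v(s_\alpha)+\alpha(z)\ge0\quad\text{for all }\alpha\in\Phi.\tag{a}$$
For $\mathfrak g,\mathfrak g^*$ this holds by definition. For $G$ we use a positive system for which $x-z$ is dominant. The negative root factors in 1.3(a) then fix $z$, and so does $t$. Hence the product of the positive root factors fixes $z$, and (a) follows from 1.2(b).

By (a), the nonempty polyhedron $C_r(g)\cap A$ is given by inequalities $\alpha(y-z)\ge b_\alpha$ with all $b_\alpha\le r$. Hoffman's lemma [H] bounds the distance from a point to a nonempty polyhedron by a constant times the largest violation of the defining inequalities. The constant depends only on the linear forms involved. This proves 1.4(b).

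For 1.4(c) we may assume $g\in G_{x,r}$ with $x\in A$. Let $V$ be a Weyl module. For $w=\sum w_\lambda\in V\otimes\bar K$ set $v_x(w)=\min_\lambda(v(w_\lambda)+\lambda(x))$. Each factor $h$ in 1.3(a) satisfies $v_x(hw-w)\ge v_x(w)+r$, and hence so does $g$. Thus every eigenvalue $\eta$ of $g$ on $V$ has $v(\eta-1)\ge r$. Every character of $T$ is a weight of some $V$, so 1.4(c) follows.

The set $G_r$ is clearly open. Let $g$ lie in its closure. By 1.4(c) the eigenvalues of $g$ in a faithful representation are units. Hence $g$ generates a bounded group and fixes some $z\in\mathcal B$. By 1.4(b), $G_r\cap G_z$ is a finite union of compact groups. Since $G_z$ is a neighbourhood of $g$, we get $g\in G_r$. This proves 1.4(d).

In 1.4(e), the elements conjugating $g$ to $g'$ form a torsor under the centralizer of $g$. This centralizer is a torus, because $G$ is simply connected. Tori have trivial $H^1$ over the maximal unramified extension of $K$ ([Se, X, §7]). So $g$ and $g'$ are conjugate over a finite unramified extension $L$.

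The set $C_r(g')$ formed over $L$ is therefore nonempty. It is closed, convex and Galois stable, so it contains a Galois fixed point $x$. By 1.2(d), $x\in\mathcal B$. Uniqueness of the coordinates in 1.3(a) gives $G(L)_{x,r}\cap G(K)=G_{x,r}$. Hence $g'\in G_r$.

## 2. The sets $S_r$

**2.1.** For each $i$ let $\kappa_i(a)$ be the image of $\begin{pmatrix}a&-1\\1&0\end{pmatrix}$ under the homomorphism $SL_2\to G$ attached to $\alpha_i$. For $a\in\mathbf A^l$ let $\kappa(a)=\kappa_1(a_1)\cdots\kappa_l(a_l)$. Then $\kappa(0)$ represents a Coxeter element. Let $Y=U\kappa(0)U$. We need three facts.

(a) The map $\mathbf A^l\times U\to Y$, $(a,u)\mapsto\kappa(a)u$, is an isomorphism.

(b) The map $\chi\kappa:\mathbf A^l\to\mathbf A^l$ is an isomorphism. We set $\sigma=\kappa\circ(\chi\kappa)^{-1}$, a section of $\chi$.

(c) The map $U\times\mathbf A^l\to Y$, $(u,b)\mapsto u\sigma(b)u^{-1}$, is an isomorphism.

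Here (a) is part of the Bruhat decomposition, (b) is [St, 7.9], and (c) is stated in [St, 8.9] and proved in [HL]. These maps are defined over $\mathbf Z$ and are isomorphisms in every characteristic, so they are isomorphisms over $\mathbf Z$.

Identify $U$ with an affine space by root coordinates. The two parametrizations (a), (c) differ by an automorphism of affine space over $\mathbf Z$, whose Jacobian is $\pm1$. Hence they define the same measure on $Y(K)$.

For $r>0$ we set
$$x_r=-r\rho^\vee,\qquad Y_r=Y(K)\cap G_{x_r,r},\qquad S_r=\chi(Y_r).$$
Let $U_r$ be the stabilizer of $x_r$ in $U(K)$, and let $U'_r=U(K)\cap G_{x_r,r}$. Then
$$U_r=\prod_{\alpha>0}e_\alpha\big(\mathfrak p^{\lceil r\operatorname{ht}\alpha\rceil}\big),\qquad U'_r=\prod_{\alpha>0}e_\alpha\big(\mathfrak p^{\lceil r(\operatorname{ht}\alpha+1)\rceil}\big).$$
The set $Y_r$ is compact and open in $Y(K)$. By (c), $S_r$ is compact and open in $K^l$.

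**Theorem 2.2.** *Let $r>0$.*

(i) *$G_r=\chi^{-1}(S_r)$. In particular $S_r=\chi(G_r)=\chi(G_{x_r,r})$.*

(ii) *Each fibre of $\chi:Y_r\to S_r$ is a single free orbit for the conjugation action of $U_r$.*

(iii) *$\operatorname{vol}(S_r)=q^{-\sum_i\lceil d_ir\rceil}$.*

The proof occupies 2.3–2.6, and 2.7–2.10 give applications.

**2.3.** We first find $Y(K)\cap G_{x,r}$ for $x\in A$. For $a\ne0$, a computation in $SL_2$ gives
$$\kappa_i(a)=e_{-\alpha_i}(a^{-1})\,\alpha_i^\vee(a)\,e_{\alpha_i}(-a^{-1}).$$
The root groups of $\alpha_i$ and $-\alpha_j$ commute when $i\ne j$. Hence, if all $a_i\neq0$,
$$\kappa(a)=e_{-\alpha_1}(z_1)\cdots e_{-\alpha_l}(z_l)\cdot\prod_i\alpha_i^\vee(a_i)\cdot u(a),\tag{a}$$
where $u(a)\in U$ and $z_j=a_j^{-1}\prod_{i<j}a_i^{-\langle\alpha_j,\alpha_i^\vee\rangle}$.

Consider the diagonal matrix coefficient of the highest weight vector of the $i$-th fundamental module. By (a) its value at $\kappa(a)$ is $a_i$ on a dense set of $a$, hence for all $a$. This coefficient does not vanish on $U^-TU$. So $\kappa(a)u\notin U^-TU$ if some $a_i=0$.

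Now compare (a) with 1.3(a). The condition on the toral factor says that $a_i\in1+\mathfrak p^{\lceil r\rceil}$ for all $i$. It forces the $z_i$ to be units. Therefore:

(b) *$\kappa(a)u\in G_{x,r}$ if and only if $a_i\in1+\mathfrak p^{\lceil r\rceil}$ and $\alpha_i(x)\le-r$ for all $i$, and $u(a)u\in G_{x,r}$.*

The inequalities $\alpha_i(x)\le-r$ say that $x\in x_r-A^+$. They imply $\alpha(x)\le\alpha(x_r)$ for all $\alpha>0$, and so $U(K)\cap G_{x,r}\subset U_r'$. We conclude:

(c) *If $x\in A$ and $Y(K)\cap G_{x,r}\ne\emptyset$, then $x\in x_r-A^+$ and $Y(K)\cap G_{x,r}\subset Y_r$.*

**2.4.** The following statement is the main step.

(a) *Let $g\in Y(K)\cap G_r$. Then $C_r(g)$ contains exactly one point of the orbit $U(K)x_r$.*

Let $y\in C_r(g)$, and write $y=u\beta(y)$ with $u\in U(K)$. The element $u^{-1}gu$ lies in $Y(K)\cap G_{\beta(y),r}$. By 2.3(c) we have $ux_r\in C_r(g)$, which proves existence. We also see that
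$$\beta(C_r(g))\subset x_r-A^+.\tag{b}$$

Let $y,y'\in C_r(g)$ satisfy $\beta(y)=\beta(y')=x_r$, and let $z$ lie on the geodesic between them. By 1.4(a) and (b) we have $\beta(z)\in x_r-A^+$. By concavity (1.2(c)) we have $(\rho^\vee,\beta(z))\ge(\rho^\vee,x_r)$. Since $(\rho^\vee,\cdot)$ is strictly positive on $A^+-\{o\}$, it follows that $\beta(z)=x_r$.

Thus $\beta$ is constant on the geodesic. As $\beta$ is injective on closed facets, $y=y'$. This proves (a).

If $g\in Y_r$, the point in (a) is $x_r$. So for $u\in U(K)$ we have $u^{-1}gu\in Y_r$ exactly when $u\in U_r$. By 2.1(c), the group $U(K)$ acts simply transitively on each fibre of $\chi$ in $Y(K)$. This proves 2.2(ii).

**2.5.** We compute the volume of $Y_r$ in both parametrizations. From 2.1(a) and 2.3(b),
$$\operatorname{vol}(Y_r)=q^{-l\lceil r\rceil}\operatorname{vol}(U'_r).$$
From 2.1(c) and 2.2(ii),
$$\operatorname{vol}(Y_r)=\operatorname{vol}(S_r)\operatorname{vol}(U_r).$$
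Hence $\operatorname{vol}(S_r)=q^{-E}$ with
$$E=\sum_{k\ge0}n_k\big(\lceil r(k+1)\rceil-\lceil rk\rceil\big),$$
where $n_0=l$ and, for $k\ge1$, $n_k$ is the number of roots of height $k$.

By [Ko], $n_k$ is the number of $i$ such that $d_i>k$. Therefore
$$E=\sum_i\sum_{k=0}^{d_i-1}\big(\lceil r(k+1)\rceil-\lceil rk\rceil\big)=\sum_i\lceil d_ir\rceil.$$
This proves 2.2(iii).

**2.6.** By 2.4(a) and 2.1(c), for $b\in K^l$ we have $\sigma(b)\in G_r$ if and only if $b\in S_r$. If $g\in G(K)$ is regular semisimple, then so is $\sigma(\chi(g))$. By 1.4(e), such a $g$ lies in $G_r$ if and only if $\chi(g)\in S_r$.

The sets $G_r$ and $\chi^{-1}(S_r)$ are both open and closed in $G(K)$, by 1.4(d) and 2.1. They agree on the dense set of regular semisimple elements, so they are equal. This proves 2.2(i) and completes the proof of the theorem.

**2.7.** For $r\le1/\max_id_i$, the set $S_r$ has volume $q^{-l}$. By 1.4(c) it is contained in the residue class of $\chi(1)$ modulo $\mathfrak p$, so it equals that class. For such $r$, then, $G_r$ is the set of all topologically unipotent elements.

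The *depth* of a topologically unipotent element $g$ is $\sup\{r;\ g\in G_r\}$. Nested compact open sets of equal volume coincide, so the theorem gives the following.

(a) *The depth of $g$ depends only on $\chi(g)$. Its finite values are exactly the positive numbers $r$ such that $d_ir\in\mathbf Z$ for some $i$. If there are $j$ such indices $i$, the set of points $\chi(g)$ with $g$ of depth $r$ has volume*
$$(1-q^{-j})\,q^{-\sum_i\lceil d_ir\rceil}.$$

**2.8.** Let $n\ge1$ be an integer and $\pi$ a uniformizer. The element $\rho^\vee(\pi^n)$ of the adjoint group conjugates the principal congruence subgroup $G_{o,n}$ onto $G_{x_n,n}$. Hence $S_n=\chi(G_{o,n})$. This has a global counterpart.

(a) *For every $m\ge1$, the set $\chi(\Gamma(m))$ is a finite union of residue classes in $\mathbf Z^l$, of density $m^{-(d_1+\cdots+d_l)}$.*

For a prime $p$ with $p^n\,\|\,m$, $n\ge1$, let $S(p)\subset\mathbf Z_p^l$ be the set $S_n$ for the field $\mathbf Q_p$. By 2.2(iii) it is enough to prove that
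$$\chi(\Gamma(m))=\{b\in\mathbf Z^l;\ b\in S(p)\text{ for all }p\mid m\}.$$
The inclusion $\subset$ is clear. Let $b$ lie in the right hand side. For each $p\mid m$, the elements $u\in U(\mathbf Q_p)$ with $u\sigma(b)u^{-1}\in Y_n$ form a nonempty open set. The group $U(\mathbf Z[1/m])$ is dense in $\prod_{p\mid m}U(\mathbf Q_p)$, so it contains an element $u$ lying in all these sets.

Conjugate $u\sigma(b)u^{-1}$ by $\rho^\vee(m)^{-1}$. The result lies in $G(\mathbf Z[1/m])$, and in $G_{o,n}$ at each $p\mid m$. So it lies in $\Gamma(m)$, and its image under $\chi$ is $b$. This proves (a).

**2.9.** Let $E_r$ be the set of all $b\in K^l$ of the form $\chi(t)$, where $t\in T(\bar K)$ and $v(\lambda(t)-1)\ge r$ for all characters $\lambda$. By 1.4(c), $S_r\subset E_r$.

(a) *If $p$ is not a torsion prime for $G$, then $S_r=E_r$. Thus depth is measured by eigenvalues, including for wildly ramified elements.*

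Let $R$ be the symmetric algebra of $X^*(T)\otimes\mathbf Z_p$, let $\nu$ be the number of positive roots, and let
$$\partial f=\frac{\sum_w\operatorname{sgn}(w)\,wf}{\prod_{\alpha>0}\alpha}.$$
We use two results of Demazure [D] which hold under our assumption. First, $R^W$ is a polynomial ring on homogeneous generators $\bar f_i$ of degrees $d_i$. Second, $\partial\bar h=1$ for some $\bar h\in R$ of degree $\nu$.

The ring $R$ is the graded ring of $\mathbf Z_p[T]$ for the augmentation ideal $I$. Lift $\bar h\bar f_i$ to $F_i\in I^{\nu+d_i}$, and set
$$f_i=\frac{\sum_w\operatorname{sgn}(w)\,w(e^\rho F_i)}{e^\rho\prod_{\alpha>0}(1-e^{-\alpha})}\in\mathbf Z_p[T]^W,$$
where $\rho$ is half the sum of the positive roots. Then $f_i\in I^{d_i}$, with leading term $\partial(\bar h\bar f_i)=\bar f_i$.

By successive approximation, the $f_i$ topologically generate the $W$-invariants in the completion of $\mathbf Z_p[T]$ at the identity. That ring of invariants is $\mathbf Z_p[[\chi_i-\chi_i(1)]]$. So the $f_i$ are volume preserving coordinates on the residue class of $\chi(1)$.

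The conditions $v(f_i)\ge d_ir$ therefore define a compact open subset of that class, of volume $q^{-\sum\lceil d_ir\rceil}$. This subset contains $E_r$, since $f_i\in I^{d_i}$. By 2.2(iii) it equals $S_r$. This proves (a).

**2.10.** At a torsion prime $S_r$ can be much smaller than $E_r$. Let $G$ be of type $G_2$ and let $K$ have characteristic $2$. View $T$ as the diagonal torus of $SL_3\subset G$, and put
$$y=t_1+t_2+t_3-3,\qquad y'=t_1^{-1}+t_2^{-1}+t_3^{-1}-3.$$
The fundamental characters are $7+y+y'$ and $14+4(y+y')+yy'$. So $y+y'$ and $yy'$ are volume preserving coordinates on $K^2$. We have
$$\prod_i(Z+1-t_i)=Z^3-yZ^2+(y'-2y)Z+(y'-y).$$
Hence $v(t_i-1)\ge r$ for all $i$ exactly when $v(y),v(y')\ge2r$ and $v(y-y')\ge3r$. In characteristic $2$ this is equivalent to $v(y+y')\ge3r$ and $v(yy')\ge4r$. Thus
$$\operatorname{vol}(E_r)=q^{-\lceil3r\rceil-\lceil4r\rceil},\qquad\text{whereas}\qquad\operatorname{vol}(S_r)=q^{-\lceil2r\rceil-\lceil6r\rceil}.$$
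For an integer $n$, the set $S_n$ occupies only the fraction $q^{-n}$ of $E_n$.

## 3. The pieces of positive depth

**3.1.** Let $X$ be as in 1.3 and let $r>0$. The group $X_o$ is $G(\mathcal O)$, $\mathfrak g(\mathcal O)$ or $\mathfrak g^*(\mathcal O)$. We normalize its Haar measure so that the kernel of reduction modulo $\mathfrak p$ has volume $q^{-\dim G}$.

Let $g\in X_o$ with $C_r(g)\ne\emptyset$. By 1.4(a), $C_r(g)$ has a unique point $\xi(g)$ nearest to $o$. For $\lambda\in A^+$ let $X^{r,\lambda}$ be the set of all such $g$ with $\xi(g)\in G(\mathcal O)\lambda$. We call the nonempty sets $X^{r,\lambda}$ the *pieces* of level $r$. They are $G(\mathcal O)$-stable. For $X=G(K)$ they form a partition of $G_r\cap G(\mathcal O)$.

The point $\xi(g)$ is the nearest point to $o$ in some closed cell. By 1.4(b), it lies within distance $cr$ of $o$. Hence $X^{r,\lambda}$ is empty for $\lambda$ outside a finite set which does not depend on $K$ or $X$.

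**Theorem 3.2.** *For each $r>0$ and $\lambda\in A^+$ there is a polynomial $P_{r,\lambda}$ with integer coefficients such that*
$$\operatorname{vol}(X^{r,\lambda})=P_{r,\lambda}(q^{-1})$$
*for every local field $K$ and for each of $X=G(K),\mathfrak g(K),\mathfrak g^*(K)$.*

The proof, in 3.3 and 3.4, gives a formula for $P_{r,\lambda}$.

**3.3.** Let $\tau\subset A^+$ be a cell and let $x\in\tau$. By 1.3 and 1.5(a), the group $X_o\cap X_{x,r}$ is described by the conditions $v(s_\alpha)\ge\max(0,r-\alpha(x))$, with toral part of level $\lceil r\rceil$. In all three cases its volume is $q^{-m(\tau)}$, where
$$m(\tau)=l\lceil r\rceil+\sum_{\alpha\in\Phi}\max\big(0,\lceil r-\alpha(x)\rceil\big).$$

The stabilizer of $\tau$ in $G(\mathcal O)$ is $G_o\cap G_x$. Its image in $G(\mathbf F_q)$ is the parabolic subgroup given by the roots with $\alpha(x)\ge0$. It meets $G_{o,1}$ in a subgroup of index $\prod_{\alpha(x)>0}q^{\lceil\alpha(x)\rceil-1}$. Hence the $G(\mathcal O)$-orbit of $\tau$ consists of
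$$n_\tau(q)=\Big(\sum_wq^{\ell(w)}\Big)\prod_{\alpha(x)>0}q^{\lceil\alpha(x)\rceil-1}$$
cells. Here $w$ runs over the shortest representatives of $W/W_x$, where $W_x$ is the stabilizer of $x$.

**3.4.** Fix $\lambda\in A^+$. For $x\in G(\mathcal O)\lambda$ let
$$D_x=\{y\in\mathcal B;\ d(y,x)\le\epsilon,\ \ d(y,o)\le d(x,o)-\eta\}.$$
This is a compact convex set, which is empty if $\lambda=o$.

We first choose $\epsilon>0$ so that the ball of radius $\epsilon$ about $x$ meets only cells whose closure contains $x$. We then choose $\eta>0$ so that $D_x$ meets every closed cell which contains both $x$ and a point nearer to $o$ than $x$. By 1.2(a), both conditions can be checked in $A$. So $\epsilon,\eta$ can be taken independent of $K$.

Let $g\in X_o$ and $C=C_r(g)$. If $C$ meets $D_x$, then $x\in C$, since $C$ is a closed union of cells; moreover $x\ne\xi(g)$. Conversely, suppose that $x\in C$ and $x\ne\xi(g)$. The geodesic from $x$ to $\xi(g)$ begins in a closed cell contained in $C$, and all its points other than $x$ are nearer to $o$ than $x$. Hence $C$ meets $D_x$.

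The set $C\cap D_x$ is compact and convex, so its Euler characteristic is $1$ if it is nonempty and $0$ otherwise. Its intersection with each cell is semialgebraic. Let $\mathrm{eu}$ denote Euler characteristic with compact supports, and let brackets denote indicator functions. By additivity,
$$[\xi(g)=x]=[x\in C]-\mathrm{eu}(C\cap D_x)=\sum_{\tau;\ x\in\bar\tau}e(\tau,x)\,[\tau\subset C],$$
where $e(\tau,x)=[x\in\tau]-\mathrm{eu}(\tau\cap D_x)$. The left hand side is read as $0$ when $C=\emptyset$.

We integrate over $g\in X_o$ and sum over $x\in G(\mathcal O)\lambda$. By 1.2(a), each pair $(\tau,x)$ is $G(\mathcal O)$-conjugate to exactly one pair $(\tau',\lambda)$ with $\tau'\subset A^+$. Using 3.3 we obtain
$$\operatorname{vol}(X^{r,\lambda})=\sum_{\tau\subset A^+;\ \lambda\in\bar\tau}e(\tau,\lambda)\,n_\tau(q)\,q^{-m(\tau)}.\tag{a}$$

The integers $e(\tau,\lambda)$ are computed in the Euclidean space $A$. So the right hand side is a Laurent polynomial in $q$ with integer coefficients, independent of $K$ and $X$. It is bounded as $q$ runs over the prime powers, hence it is a polynomial in $q^{-1}$. The theorem is proved.

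**3.5.** We end with the relation to [L]. When $r$ is small, 1.4(b) shows that $\xi(g)$ lies close to $o$ and depends only on the reduction $\bar g$ of $g$. It is then $r$ times the shortest real cocharacter of $G$ over $\mathbf F_q$ for which $\bar g$ has filtration degree $\ge1$. This is the Kempf–Hesselink description of the unipotent and nilpotent pieces used in [CP] and [PT]. For such $r$, Theorem 3.2 reduces to the known point counts of [L, 2.4, A.6] and [CP].

For example, let $G=SL_2$, let $r$ be small and let $\alpha(\lambda)=r$. Then 3.4(a) gives $(q+1)(q^{-2}-q^{-3})=(q^2-1)q^{-3}$, which accounts for the $q^2-1$ regular unipotent elements of $SL_2(\mathbf F_q)$.
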